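\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
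\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BarC}{Bar}

\title[Depth and homology of posets of toric arrangements]{Depth and homology of the posets\\ of a toric arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the poset of layers and the arithmetic independence poset of a toric arrangement are Cohen-Macaulay.
More precisely, we compute their depth in every characteristic, by a formula which involves only the arithmetic matroid.
In particular, both posets are homotopy Cohen-Macaulay whenever the defining characters generate the character lattice.
In contrast, we show that the arithmetic matroid does not determine the homology of either poset.
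This answers a question of Pagaria and Paolini.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lattice of flats and the independence complex of a matroid are shellable, and hence Cohen-Macaulay over every field \cite{Bjo}.
Their counterparts for a toric arrangement are the poset of layers and the arithmetic independence poset.
Both were conjectured to be shellable, and this is true for the posets of layers of the root system arrangements studied in \cite{DGP,Pao}.
D'Al\`i and Delucchi \cite{DD} showed that the two posets are Cohen-Macaulay in characteristic zero and in every characteristic not dividing an explicit integer.
Pagaria and Paolini \cite{PP} refuted both conjectures by finding, with a computer, $5$-torsion in an example of rank $3$.
They also asked whether the independence poset is determined by the arithmetic matroid.
In this paper, we characterize the Cohen-Macaulay property for all toric arrangements and all fields, and we answer this question.

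We fix the notation in Section~\ref{sec:prelim}.
In Section~\ref{sec:initial} we attach to a list $A=(v_e)_{e\in E}$ of characters and to a prime $p$ a finite family of \emph{initial matroids}.
They are obtained by dividing each $v_e$ by a power of $p$, enlarging the lattice so that it contains the new vectors, and reducing modulo $p$.
They can be read off the arithmetic matroid.
Our main result (Theorem~\ref{thm:depth}) says that, in characteristic $p$, both posets have depth
\[
  \min_{F,\,N}\ \big(\rk(F)+\rk(N)+c(N)\big).
\]
Here $F$ ranges over the flats of $A$, the matroid $N$ ranges over the initial matroids of the contraction $A/F$, and $c(N)$ is the number of connected components of $N$.
The posets are Cohen-Macaulay in characteristic $p$ exactly when this minimum equals the rank of $A$.
They are homotopy Cohen-Macaulay exactly when this happens for all $p$.

The proof occupies Sections~\ref{sec:vanishing}--\ref{sec:depth}.
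For the lower bound, we break a chain complex into pieces, one $p$-adic digit at a time, and find that each piece is governed by an initial matroid.
For the upper bound, we use an optimal initial matroid to write down a cycle and a cocycle with non-zero pairing.

In Section~\ref{sec:curves} we show that the homology groups themselves see more than the arithmetic matroid.
For a family of arrangements, we express a mod $p$ Betti number through the Hilbert function of a set of fat points in the plane.
It follows that a single arithmetic matroid can have arbitrarily many representations whose independence posets have pairwise different homology.
So the question of \cite{PP} has a negative answer, even up to homotopy.

Section~\ref{sec:applications} contains consequences and examples.
The main one is that both posets are homotopy Cohen-Macaulay if the characters generate a sublattice with cyclic quotient.
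Thus the topological consequence of the two refuted conjectures holds for all surjective arrangements.
We do not decide whether these posets are shellable, and we end with this question.

\section{Preliminaries}
\label{sec:prelim}

In this section, we collect the definitions and the standard facts that we need.
We refer to \cite{Oxl} for matroids and to \cite{DM} for arithmetic matroids.

Let $\Lambda$ be a lattice of rank $r$, and let $G=\Hom(\Lambda,\Z)$.
We write $v(g)$ for the pairing of $v\in\Lambda\otimes\Q$ with $g\in G$.
A \emph{list} is a finite family $A=(v_e)_{e\in E}$ of elements of $\Lambda$ which spans $\Lambda\otimes\Q$.
For $S\subseteq E$, let $\Lambda_S$ be the intersection of $\Lambda$ with the rational span of $(v_e)_{e\in S}$, and let $G_S\subseteq G$ be its annihilator.
The (torsion-free) \emph{arithmetic matroid} of $A$ is $(E,\rk,m)$, where
\[ \rk(S)=\rk\Lambda_S, \qquad m(S)=[\Lambda_S:\langle v_e\rangle_{e\in S}]. \]
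The \emph{contraction} $A/S$ is the list of the images of $(v_e)_{e\notin S}$ in $\Lambda/\Lambda_S$.
The dual of this lattice is $G_S$.

\begin{definition}
Let $A$ be a list of non-zero vectors.
A \emph{toric arrangement} $\A$ with list $A$ is a family of hypersurfaces
\[ H_e=\{t\in\Hom(\Lambda,\C^*)\mid t(v_e)=b_e\},\qquad e\in E, \]
with $b_e\in\C^*$.
It is \emph{central} if $b_e=1$ for all $e$.
A \emph{layer} is a connected component of an intersection $\bigcap_{e\in S}H_e$.
The \emph{poset of layers} $\PP(\A)$ consists of all layers, with $W\le W'$ if $W\supseteq W'$.
The \emph{arithmetic independence poset} $\II(\A)$ \cite{Len,Mar,DD} consists of the pairs $(S,W)$ with $S$ independent and $W$ a component of $\bigcap_{e\in S}H_e$.
Here $(S,W)\le(S',W')$ if $S\subseteq S'$ and $W\supseteq W'$.
\end{definition}

The assumption that $A$ spans is harmless, since replacing $\Lambda$ by $\Lambda_E$ changes neither poset.
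Both posets are graded of rank $r$ and have a minimum $\hat 0$, and their closed intervals are geometric lattices.
We identify a poset with its order complex, and we write $\overline Q=Q\setminus\{\hat0\}$.

Fix a field $K$.
For a chain complex $C$ over $K$, let $h(C)\in\N\cup\{\infty\}$ be the least degree in which $C$ has non-zero homology.
For a cell complex $X$, set
\[ h(X)=\inf\{j\mid \widetilde H_{j-1}(X;K)\neq0\}. \]
Then $h(\emptyset)=0$, and $h$ is additive under joins.
We have $h\ge k$ for the independence complex of a matroid of rank $k$, which is $(k-2)$-connected.
We have $h=k-1$ for the proper part of a geometric lattice of rank $k\ge1$.
See \cite{Bjo} for both facts.

Let $Q$ be $\PP(\A)$ or $\II(\A)$.
We denote by $\depth_KQ$ the depth of the Stanley-Reisner ring of the order complex of $\overline Q$.
Thus $Q$ is \emph{Cohen-Macaulay} over $K$ if and only if $\depth_KQ=r$.
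For the simplicial poset $\II(\A)$, this number is also the depth of its face ring \cite{Duv}, which is the arithmetic Stanley-Reisner ring of \cite{Len,Mar,DD}.

By Hochster's formula \cite[Theorem 5.3.8]{BH}, the depth is the minimum of $|\tau|+h(\operatorname{link}\tau)$ over all chains $\tau$ of $\overline Q$.
If $x$ is the largest element of $\tau\cup\{\hat0\}$, the link is the join of $Q_{>x}$ and of $|\tau|$ open intervals whose lengths add up to $\rk(x)$.
Therefore
\begin{equation}\label{eq:depth}
\begin{split}
  \depth_KQ&=\min_{x\in Q}\big(\rk(x)+h(Q_{>x})\big)\\
  &=\min\Big\{h(\overline Q),\ \min_{x>\hat0}\big(\rk(x)+\depth_KQ_{\ge x}\big)\Big\}.
\end{split}
\end{equation}
Similarly, $Q$ is \emph{homotopy Cohen-Macaulay} if and only if $Q_{>x}$ is $(r-\rk(x)-2)$-connected for all $x\in Q$.

Finally, we need a notation for total complexes.
Order $E$, and let $\eps_S\in\bigwedge K^E$ be the monomial indexed by $S\subseteq E$.
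Let $\iota_e$ be the contraction with the $e$-th coordinate function, and let $\partial=\sum_e\iota_e$ be the simplicial boundary.
Suppose that $S\mapsto\mathcal F(S)$ is a contravariant functor from the subsets of $E$ to chain complexes (vector spaces are placed in degree $0$).
We set $\Tot\mathcal F=\bigoplus_S\eps_S\otimes\mathcal F(S)$, where $\eps_S$ has degree $|S|$, with differential
\[ \partial(\eps_S\otimes y)=\sum_{e\in S}\iota_e\eps_S\otimes y|_{S\setminus e}+(-1)^{|S|}\eps_S\otimes\partial y. \]

\section{Initial matroids}
\label{sec:initial}

In this section, we define the number that will turn out to be the depth, and we study the weights that realize it.
Fix a prime $p$, and let $\val$ be the $p$-adic valuation.
The following definition adapts to our setting the initial matroids of a valuated matroid \cite{DW}.
The link between matroids over $\Z$ and valuated matroids is due to Fink and Moci \cite{FM}.

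\begin{definition}
For a weight $w\in\Z^E$, set
\[ v_e^w=p^{-w_e}v_e,\qquad \Lambda^w=\Lambda+\sum_{e\in E}\Z v_e^w\subseteq\Lambda\otimes\Q. \]
The \emph{initial matroid} $M^w$ of $A$ is the matroid on $E$ represented over $\F_p$ by the classes $\bar v^w_e\in\Lambda^w/p\Lambda^w$.
\end{definition}

For a matroid $N$, put $\kappa(N)=\rk(N)+c(N)$, where $c(N)$ is the number of connected components.
Each loop is a component, and $\kappa=0$ for the empty matroid.

\begin{definition}
For a list $A$, let
\[ \sigma_p(A)=\min\{\rk(F)+\kappa(N)\mid F\text{ is a flat, $N$ is an initial matroid of }A/F\}. \]
Let $\sigma_p^+(A)$ be the same minimum, taken only over the flats of positive rank (it is $\infty$ if $r=0$).
\end{definition}

Taking $F=E$ gives $\sigma_p(A)\le r$.
Zero vectors only add loops to $M^w$, so $\kappa(M^w)\ge\sigma_p(A)$ for every list and every weight.
The flats of $A/S$ correspond to the flats of $A$ containing $S$, and therefore
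\begin{equation}\label{eq:plus}
  \sigma_p(A)=\min_{S\subseteq E}\big(\rk(S)+\sigma_p(A/S)\big),\qquad
  \sigma_p^+(A)=\min_{\rk(S)>0}\big(\rk(S)+\sigma_p(A/S)\big).
\end{equation}

\begin{lemma}\label{lem:combinatorial}
The bases of $M^w$ are the inclusion-maximal minimizers of the function
\[ I\mapsto\val m(I)-\sum_{e\in I}w_e \]
on the independent sets of $A$.
In particular, $\sigma_p(A)$ depends only on the arithmetic matroid of $A$.
\end{lemma}

\begin{proof}
Fix a basis of $\Lambda$.
The multiplicity $m(I)$ is the gcd of the maximal minors of $(v_e)_{e\in I}$.
So the value of our function at $I$ is the least valuation of a determinant obtained by completing $(v_e^w)_{e\in I}$ with vectors of the fixed basis.
The determinant of $r$ vectors of $\Lambda^w$ has valuation at least $-\val[\Lambda^w:\Lambda]$, with equality exactly when they reduce to a basis of $\Lambda^w/p\Lambda^w$.
This space is spanned by the $\bar v_e^w$ and by the fixed basis.
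Hence every basis of $M^w$ is a minimizer, and every minimizer is independent in $M^w$.

For the last claim, let $B$ be a basis of a flat $F$.
Then an independent set $I$ of $A/F$ has multiplicity $m(B\cup I)/m(B)$.
\end{proof}

\begin{lemma}\label{lem:contraction}
If $e$ is not a loop of $M^w$, then $M^w/e$ is an initial matroid of $A/e$.
\end{lemma}

\begin{proof}
The kernel of the surjection $\Lambda^w\to(\Lambda/\Lambda_{\{e\}})^w$ is $\Lambda^w\cap\Q v_e$.
It contains $\Z v^w_e$ with index prime to $p$.
So, modulo $p$, this surjection is the quotient by $\bar v_e^w$.
\end{proof}

Given a weight $w$, let $E_1,\dots,E_c$ be the components of $M^w$, and let $V_j\subseteq\Lambda^w/p\Lambda^w$ be the span of $(\bar v_e^w)_{e\in E_j}$.
Set $V=V_1\oplus\dots\oplus V_c$, and $V_T=\bigoplus_{j\in T}V_j$ for $T\subseteq\{1,\dots,c\}$.
Let $\bar\Lambda$ be the image of $\Lambda$ in $\Lambda^w/p\Lambda^w$, so that $\bar\Lambda+V=\Lambda^w/p\Lambda^w$.
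Finally, set $V_0=\bar\Lambda\cap V$.

\begin{proposition}\label{prop:optimal}
Suppose that $A$ has no zero vectors and that $\sigma_p(A)<\sigma_p^+(A)$.
Then there is a weight $w\in\N^E$ such that:
\begin{enumerate}
  \item $\kappa(M^w)=\sigma_p(A)$;
  \item $M^w$ has no loops;
  \item for every $T\subseteq\{1,\dots,c\}$, the projection of $V_0$ to $V_T$ has dimension at least $|T|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a weight \emph{optimal} if it satisfies (1).
Optimal weights exist by hypothesis, and we claim that they all satisfy (2).
Let $w$ be optimal, and suppose that $e$ is a loop of $N=M^w$.
Increase $w_e$ until $v^w_e\notin p\Lambda^w$.
This does not change the lattice $\Lambda^w$.
We obtain an initial matroid $N'$ with $N'\setminus e=N\setminus e$, in which $e$ is not a loop.
If $e$ is not a coloop of $N'$, then $\kappa(N')\le\kappa(N\setminus e)=\sigma_p(A)-1$, which is impossible.
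If $e$ is a coloop, then $N\setminus e=N'/e$ is an initial matroid of $A/e$ by Lemma~\ref{lem:contraction}.
Then $\sigma_p^+(A)\le1+\kappa(N\setminus e)=\sigma_p(A)$, which is again impossible.

In particular, optimal weights are non-negative, because $e$ is a loop if $w_e<0$.
Choose an optimal $w$ with $\sum_ew_e$ as small as possible.
Suppose that (3) fails, and let $T$ be an inclusion-minimal set for which it fails.
Let $P\subseteq V_T$ be the projection of $V_0$.
For $j\in T$, the projection of $P$ to $V_{T\setminus j}$ has dimension at least $|T|-1\ge\dim P$.
Thus $P\cap V_j=0$.

Let $X=\bigcup_{j\in T}E_j$ and $w'=w-\one_X$, where $\one_X$ is the indicator vector.
We have $p\Lambda^w\subseteq\Lambda^{w'}\subseteq\Lambda^w$, and
\[ \Lambda^w/\Lambda^{w'}=(\bar\Lambda+V)/(\bar\Lambda+V_{T^c})\cong V_T/P. \]
Consider the exact sequence
\[ 0\longrightarrow\Lambda^w/\Lambda^{w'}\xrightarrow{\ \cdot p\ }\Lambda^{w'}/p\Lambda^{w'}\longrightarrow\Lambda^w/p\Lambda^w. \]
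For $e\in X$, the first map sends the class of $v_e^w$ to $\bar v_e^{w'}$.
For $e\notin X$, the second map sends $\bar v_e^{w'}$ to $\bar v_e^w$.
So $M^{w'}|X$ is represented by the images of the $\bar v_e^w$ in $V_T/P$, and $M^{w'}/X=M^w\setminus X$.
In particular, $\rk(M^{w'})\le\rk(M^w)$.
Since $P\cap V_j=0$, the restriction $M^{w'}|E_j$ is connected for every $j\in T$.
Hence
\[ c(M^{w'})\le c(M^{w'}|X)+c(M^{w'}/X)\le|T|+(c-|T|)=c. \]
Thus $w'$ is optimal, against the choice of $w$.
\end{proof}

\section{Vanishing of homology}
\label{sec:vanishing}

In this section, we enlarge the independence poset to a poset $\JJ(A)$ in which dependent sets are allowed, and we show that $\overline{\JJ(A)}$ has no homology in low degrees.
Here and in the next section, $K=\F_p$.

For $S\subseteq E$, set
\[ L_S=\{(v_e(g))_{e\in S}\mid g\in G\}\cong G/G_S,\qquad\Omega(S)=\Z^S/L_S. \]
These groups appear in \cite{DR,Len}.
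The coordinate projections make them contravariant functors of $S$.

\begin{definition}
The poset $\JJ(A)$ consists of the pairs $(S,z)$ with $S\subseteq E$ and $z\in\Omega(S)$.
We set $(S,z)\le(S',z')$ if $S\subseteq S'$ and $z'|_S=z$.
\end{definition}

This is a simplicial poset of finite length, in general infinite.
Its augmented cellular chain complex, shifted by one, is
\[ C(A)=\Tot\big(S\mapsto K[\Omega(S)]\big), \]
so that $h(\overline{\JJ(A)})=h(C(A))$.
The group $\Z^E$ acts on $\JJ(A)$ by translations.
For $S\subseteq S'$, the kernel of $\Omega(S')\to\Omega(S)$ is the quotient of $\Z^{S'\setminus S}$ by the image of $G_S$.
Translating $z$ to $0$, we obtain
\begin{equation}\label{eq:link}
  \JJ(A)_{\ge(S,z)}\cong\JJ(A/S).
\end{equation}

We begin with an analogue of $C(A)$ over $\F_p$.
For $p=2$ it is the chain complex of a quotient of a sphere by an elementary abelian $2$-group.
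The homology of such quotients was computed by Swartz \cite{Swa}, and the deletion-contraction argument below follows \cite{Swa,HS}.

\begin{lemma}\label{lem:code}
Let $N$ be a matroid on $E$, represented by a matrix over $\F_p$ with row space $U\subseteq\F_p^E$.
Let $U_S$ be the projection of $U$ to $\F_p^S$.
Then the complex $C_U=\Tot(S\mapsto K[\F_p^S/U_S])$ satisfies $h(C_U)\ge\kappa(N)$.
\end{lemma}

\begin{proof}
We use induction on $|E|$.
The complex $C_U$ is the tensor product of the complexes of the components of $N$, so we can assume that $N$ is connected.
If $N$ is a loop, then $C_U$ is the surjection $K[\F_p]\to K$.
If $N$ is a coloop, then $C_U$ is acyclic.
Otherwise, choose any $e\in E$; it is neither a loop nor a coloop.
The summands with $e\notin S$ form the complex of $N\setminus e$, and the quotient is the complex of $N/e$ shifted by one.
By induction, both have $h\ge\rk(N)+1$.
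\end{proof}

For $w\in\N^E$, let $\Theta(w)$ be the cokernel of the map $G\to\bigoplus_e\Z/p^{w_e}\Z$ given by $g\mapsto(v_e(g))_e$.
For $a,b\in\N^E$ with $a_e<b_e$ for all $e$, define the complex of the box $[a,b]$ as
\[ C[a,b]=\Tot\big(S\mapsto K[\Theta(b|_S,\,a|_{E\setminus S})]\big). \]

\begin{lemma}\label{lem:box}
For every box, $h(C[a,b])\ge\sigma_p(A)$.
\end{lemma}

\begin{proof}
If $b_e-a_e\ge2$ for some $e$, cut the box in two at an intermediate value of the $e$-th coordinate.
The complexes of the two smaller boxes are the cones of two composable chain maps, and $C[a,b]$ is the cone of their composition.
By the resulting long exact sequence, it suffices to treat the unit boxes $[w,w+\one_E]$.

The complex of such a box is a direct sum indexed by $\Theta(w)$, and translations identify all the summands with the one indexed by $0$.
That summand is built from the kernels of the maps $\Theta(w+\one_S)\to\Theta(w)$.
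Such a kernel is the quotient of
\[ \bigoplus_{e\in S}p^{w_e}\Z/p^{w_e+1}\Z\cong\F_p^S \]
by the images of those $g\in G$ such that $p^{w_e}$ divides $v_e(g)$ for all $e\in E$.
These elements $g$ form the dual lattice of $\Lambda^w$, and the image of $g$ is $(v_e^w(g)\bmod p)_{e\in S}$.
So the kernel is $\F_p^S/U_S$, where $U$ is the row space of $(\bar v_e^w)_{e\in E}$.
By Lemma~\ref{lem:code}, we get $h(C[w,w+\one_E])\ge\kappa(M^w)\ge\sigma_p(A)$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
For every list $A$, we have $h(C(A))\ge\sigma_p(A)$.
\end{theorem}

\begin{proof}
We use induction on $|E|$.
Let $j<\sigma_p(A)$, and write $C=C(A)$.
This is a complex of finitely generated modules over the Noetherian ring $K[\Z^E]=K[t_e^{\pm1}\mid e\in E]$.
Let $\mm$ be the ideal generated by the elements $t_e-1$.

Fix $e\in E$.
The summands with $e\notin S$ form a subcomplex $C'$ which is annihilated by $t_e-1$.
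By \eqref{eq:link}, the quotient $C/C'$ is a direct sum of copies of $C(A/e)$ shifted by one.
By induction and \eqref{eq:plus}, we have $h(C/C')\ge1+\sigma_p(A/e)>j$.
So $H_j(C')\to H_j(C)$ is surjective.
Since $e$ is arbitrary, $\mm H_j(C)=0$.

View $H_j(C)$ as a submodule of $D=C_j/\partial C_{j+1}$.
By the Artin-Rees lemma, $H_j(C)\cap\mm^{p^\ell}D=0$ for large $\ell$.
Let $\mathfrak a\subseteq\mm^{p^\ell}$ be the ideal generated by the elements $t_e^{p^\ell}-1=(t_e-1)^{p^\ell}$.
Then $C/\mathfrak aC=C[0,\ell\one_E]$.
By Lemma~\ref{lem:box}, every $j$-cycle of $C$ becomes a boundary in this quotient.
Hence $H_j(C)\subseteq\mathfrak aD$, and so $H_j(C)=0$.
\end{proof}

\section{Construction of homology classes}
\label{sec:classes}

In this section, we show that the bound of Theorem~\ref{thm:vanishing} is attained when $\sigma_p(A)<\sigma_p^+(A)$.
We assume that $A$ has no zero vectors.

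\subsection{From points to circles}
Let $\BarC(L)$ be the normalized bar complex computing the homology of a group $L$ with coefficients in $K$ (see \cite{Bro}).
Set
\[ Y(A)=\Tot\big(S\mapsto\BarC(L_S)\big). \]
If the vectors of $A$ are independent, $Y(A)$ computes the homology of the quotient of a sphere by a finite abelian group.
Hughes \cite{Hug} gave an algorithm for the mod $p$ homology of such quotients; we do not use it.

\begin{lemma}\label{lem:circles}
For $j\le\sigma_p^+(A)$, there is a surjection $H_j(C(A))\to H_j(Y(A))$.
\end{lemma}

\begin{proof}
Subdivide $\R^S$ into unit cubes.
The group $L_S$ acts freely on $\R^S$, and the coordinate projections are cellular and equivariant.
The tensor product over $L_S$ of the cellular complex of $\R^S$ and the bar resolution maps quasi-isomorphically both to $\BarC(L_S)$ and to the cellular complex of $\R^S/L_S$.
These maps are natural in $S$.
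So we can replace $Y(A)$ with the total complex $Y'$ of the cellular complexes of the spaces $\R^S/L_S$.

A cell of $\R^S/L_S$ is given by a vertex $z\in\Omega(S)$ and a set $X\subseteq S$ of directions.
A projection which forgets a direction in $X$ sends this cell to zero.
Filter $Y'$ by $|X|$.
The subcomplex with $X=\emptyset$ is $C(A)$.
By \eqref{eq:link}, each $X\ne\emptyset$ contributes to the associated graded complex a direct sum of copies of $C(A/X)$, shifted by $2|X|$.
By Theorem~\ref{thm:vanishing} and \eqref{eq:plus}, these have $h\ge2|X|+\sigma_p(A/X)>\sigma_p^+(A)$.
Hence $H_j(Y'/C(A))=0$.
\end{proof}

\subsection{Functionals on a connected matroid}
Let $(u_e)_{e\in E}$ span a $K$-vector space $V$ of dimension $k\ge1$, and suppose that their matroid $N$ is connected.
In particular, $N$ has no loops.
For a basis $B$ of $N$, let $(u^*_{B,e})_{e\in B}$ be the dual basis of $V^*$.

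Given a complete flag $0=F_0\subset\dots\subset F_k=V$, let $\alpha_i\in(K^E)^*$ be the indicator function of $\{f\in E\mid u_f\in F_i\setminus F_{i-1}\}$.
The \emph{flag form} $\varphi=\alpha_1\wedge\dots\wedge\alpha_k$ vanishes on $\eps_S$ unless $S$ is a basis.
Moreover, $\varphi\circ\partial=(\alpha_1+\dots+\alpha_k)\wedge\varphi=0$.

\begin{definition}
A \emph{test triple} $(e,z,\varphi)$ consists of an element $e\in E$, a flag form $\varphi$, and a linear combination $z$ of monomials indexed by bases of $N/e$, such that $\partial z=0$.
Writing $\eps_e\wedge z=\sum_Bz_B\eps_B$, the associated \emph{test functional} is
\[ \lambda=\sum_{B\ni e}z_B\,\varphi(\eps_B)\,u^*_{B,e}\in V^*. \]
\end{definition}

\begin{lemma}\label{lem:test}
The test functionals span $V^*$.
\end{lemma}

\begin{proof}
Given $0\ne x\in V$, we find a test functional with $\lambda(x)\ne0$, by induction on $|E|$.
If $k=1$, take any $e$ and $z=1$.

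Let $k\ge2$, and choose $f\in E$ with $x\notin Ku_f$.
By a theorem of Tutte \cite[Theorem 4.3.1]{Oxl}, one of $N\setminus f$ and $N/f$ is connected.
Since $f$ is not a coloop, $N\setminus f$ has rank $k$.
If $N\setminus f$ is connected, a test triple for it gives a test triple for $N$ with the same $e$, $z$, flag, and functional.

Suppose that $N/f$ is connected.
By induction, it has a test triple $(e,z',\varphi')$ whose functional $\lambda'$ is non-zero on the class of $x$ in $V/Ku_f$.
Lift the flag of $\varphi'$ to a flag of $V$ with $F_1=Ku_f$, and let $\varphi$ be its form.
Since $N/f$ has no loops, $\alpha_1$ is the indicator function of $\{f\}$, and $\varphi=\alpha_1\wedge\varphi'$.
The cycle $z'$ is supported on independent sets of size $k-2$ of the matroid $(N/e)\setminus f$, which has rank $k-1$.
Therefore $z'=\partial y$, with $y$ supported on bases of this matroid.
Then $z=\eps_f\wedge z'-y$ is a cycle, and $(e,z,\varphi)$ is a test triple.
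Only the bases containing $f$ contribute to its functional $\lambda$, so $\lambda(x)=-\lambda'(x+Ku_f)\ne0$.
\end{proof}

\subsection{A cycle and a cocycle}

\begin{theorem}\label{thm:nonvanishing}
If $\sigma_p(A)<\sigma_p^+(A)$, then $h(C(A))=\sigma_p(A)$.
\end{theorem}

\begin{proof}
Choose $w$ as in Proposition~\ref{prop:optimal}, and let $k=\rk(M^w)$, so that $\sigma_p(A)=k+c$.
By Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:circles}, it is enough to show that $H_{k+c}(Y(A))\ne0$.
In this proof, the words ``independent'', ``spanning'' and ``basis'' refer to $M^w$.
Write $u_e=\bar v_e^w$, and order $E$ so that $E_1<\dots<E_c$.

Regard the test functionals of $M^w|E_j$ as functionals on $V$, through the projection to $V_j$.
Let $\Phi_j\subseteq V_0^*$ be the set of their restrictions to $V_0$.
By Lemma~\ref{lem:test} and Proposition~\ref{prop:optimal}(3), the set $\bigcup_{j\in T}\Phi_j$ has rank at least $|T|$ for all $T$.
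By Rado's theorem \cite[Section 11.2]{Oxl}, the sets $\Phi_j$ then have a linearly independent transversal.
So there are test triples $(e_j,z_j,\varphi_j)$ for $M^w|E_j$, with functionals $\lambda_j$, and elements $x_1,\dots,x_c\in\Lambda$, such that
\[ \bar x_i\in V\qquad\text{and}\qquad\lambda_j(\bar x_i)=\delta_{ij}. \]

We first construct a cocycle.
Let $S$ be spanning.
The quotient of $\Lambda^w$ by $\Lambda+\sum_{e\in S}\Z v_e^w$ is a finite $p$-group which vanishes modulo $p$, so it is trivial.
Hence every $g\in G_S$ takes integer values on $\Lambda^w$, and its reduction modulo $p$ vanishes on $V$.
In particular, $x_i(g)\equiv0\pmod p$.
Thus $x_i$ defines a homomorphism $L_S=G/G_S\to K$.
The cup product
\[ \xi_S[g_1|\cdots|g_c]=x_1(g_1)\cdots x_c(g_c) \]
is a cocycle on $\BarC(L_S)$, and these cocycles are compatible with the inclusions of spanning sets.
The form $\varphi=\varphi_1\wedge\dots\wedge\varphi_c$ is supported on bases and satisfies $\varphi\circ\partial=0$.
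Define a cochain $\Xi$ on $Y(A)$ by
\[ \Xi(\eps_B\otimes y)=\varphi(\eps_B)\,\xi_B(y) \]
if $B$ is a basis and $y$ has degree $c$, and by zero on all other summands.

Let us evaluate $\Xi$ on $\partial(\eps_S\otimes y)$.
This can be non-zero only if $S$ is spanning and $(|S|,\deg y)$ is $(k,c+1)$ or $(k+1,c)$.
In the first case we get $\pm\varphi(\eps_S)\xi_S(\partial y)=0$.
In the second case we get $\varphi(\partial\eps_S)\xi_S(y)=0$.
So $\Xi$ is a cocycle.

We now construct a cycle.
For $S$ independent, the map $\Hom(\Lambda^w,\Z)\to\Z^S$ given by $g\mapsto(v_e^w(g))_{e\in S}$ is surjective modulo $p$.
Choose an integer $q$, prime to $p$, which annihilates the cokernels of all these maps.
Then $L_S$ contains the vectors
\[ \gamma_j^S=\begin{cases}q\,p^{w_{e_j}}\one_{\{e_j\}}&\text{if }e_j\in S,\\ 0&\text{otherwise.}\end{cases} \]
Since $L_S$ is abelian, the chain
\[ \eta_S=\sum_{\pi\in\mathfrak S_c}\sgn(\pi)\,[\gamma^S_{\pi(1)}|\cdots|\gamma^S_{\pi(c)}] \]
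is a cycle of $\BarC(L_S)$.
These cycles are compatible with the inclusions of independent sets.
As the bar complex is normalized, $\eta_S=0$ unless $S$ contains all of $e_1,\dots,e_c$.
Write
\[ \zeta=(\eps_{e_1}\wedge z_1)\wedge\dots\wedge(\eps_{e_c}\wedge z_c)=\sum_B\zeta_B\eps_B. \]
Since $\partial z_j=0$ for all $j$, every monomial of $\partial\zeta$ misses some $e_j$.
Hence $Z=\sum_B\zeta_B\,\eps_B\otimes\eta_B$ is a cycle of $Y(A)$, of degree $k+c$.

It remains to compute $\Xi(Z)$.
Let $B$ be a basis, and set $B_j=B\cap E_j$.
The vector $\gamma_j^B$ is the image of some $g\in\Hom(\Lambda^w,\Z)$ whose reduction modulo $p$ restricts to $q\,u^*_{B_j,e_j}$ on $V$.
Therefore
\[ \xi_B(\eta_B)=\det\big(x_i(\gamma_j^B)\big)=q^c\det\big(u^*_{B_j,e_j}(\bar x_i)\big). \]
The $j$-th column of the last matrix depends only on $B_j$.
In addition, $\zeta_B\,\varphi(\eps_B)=\prod_j(z_j)_{B_j}\,\varphi_j(\eps_{B_j})$.
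Summing over $B$ and using the multilinearity of the determinant, we obtain
\[ \Xi(Z)=q^c\det\big(\lambda_j(\bar x_i)\big)=q^c\ne0.\qedhere \]
\end{proof}

\section{The depth formula}
\label{sec:depth}

In this section, we transfer the previous results from $\JJ(A)$ to the two posets of a toric arrangement $\A$ with list $A$.

\begin{lemma}\label{lem:upper}
The poset $\II(\A)$ is isomorphic to the subposet of $\JJ(A)$ formed by the pairs $(S,z)$ with $S$ independent.
If $Q$ is $\PP(\A)$ or $\II(\A)$ and $x\in Q$, then $Q_{\ge x}$ is the poset of the same kind for a toric arrangement with list $A/F$, where $F$ is a flat of rank $\rk(x)$.
Every flat arises in this way.
\end{lemma}

\begin{proof}
Identify the torus with $(G\otimes\C)/G$.
The preimage of $H_e$ in $G\otimes\C$ is the union of the hyperplanes $v_e=\beta_e+z_e$, where $z_e\in\Z$ and $\exp(2\pi i\beta_e)=b_e$.
If $S$ is independent, every $z\in\Z^S$ defines a non-empty intersection of such hyperplanes.
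The components of $\bigcap_{e\in S}H_e$ correspond to the $G$-orbits of these intersections, and so to $\Omega(S)$.
This proves the first claim.
The other claims for $\II(\A)$ follow from \eqref{eq:link}, with $F=\cl(S)$.

For a layer $W$, let $F$ be the set of all $e$ such that $v_e$ is constant on $W$.
Then $W$ is a translate of a torus with character lattice $\Lambda/\Lambda_F$.
The layers contained in $W$ are those of the arrangement $(H_e\cap W)_{e\notin F}$.
A given flat is obtained from any component of the intersection indexed by one of its bases.
\end{proof}

The next lemma is a well-known form of Quillen's fiber lemma (compare \cite{BWW}).

\begin{lemma}\label{lem:fiber}
Let $f\colon Q\to Q'$ be an order-preserving map between posets of finite length.
For $y\in Q'$, let $X_y=f^{-1}(Q'_{\le y})*Q'_{>y}$.
If $h(X_y)\ge s$ for all $y$, then $\min\{h(Q),s\}=\min\{h(Q'),s\}$.
If $Q$ and all the $X_y$ are non-empty and connected, then $f$ is surjective on fundamental groups.
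\end{lemma}

\begin{proof}
Order $Q\sqcup Q'$ by adding the relations $x<y$ for $x\in Q$ and $y\ge f(x)$.
This poset deformation retracts onto $Q'$, and the inclusion of $Q$ corresponds to $f$.
Build it from $Q$ by adding the elements of $Q'$ from the top down, one antichain at a time.
Each $y$ is attached as a cone over $X_y$, which gives the second claim.
Under the first hypothesis, the relative homology vanishes in degrees at most $s-1$.
So $f$ is an isomorphism on $\widetilde H_i$ for $i\le s-2$.
\end{proof}

\begin{theorem}\label{thm:depth}
Let $\A$ be a toric arrangement with list $A$, and let $K$ be a field of characteristic $p>0$.
Then
\[ \depth_K\PP(\A)=\depth_K\II(\A)=\sigma_p(A). \]
In particular, the depth depends only on $p$ and on the arithmetic matroid of $A$.
Either poset is Cohen-Macaulay over $K$ if and only if
\[ \rk(N)+c(N)\ge r-\rk(F) \]
for every flat $F$ and every initial matroid $N$ of $A/F$.
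\end{theorem}

\begin{proof}
We can assume that $K=\F_p$.
We use induction on $r$, the case $r=0$ being trivial.
Let $s=\sigma_p^+(A)$, and let $Q$ be either poset.
By Lemma~\ref{lem:upper}, the induction hypothesis, \eqref{eq:depth} and \eqref{eq:plus}, we have
\begin{equation}\label{eq:step}
  \depth_KQ=\min\{h(\overline Q),s\},\qquad\rk(x)+h(Q_{>x})\ge s\quad\text{for }x>\hat0.
\end{equation}
We apply Lemma~\ref{lem:fiber} to the two maps
\[ \overline{\PP(\A)}\longleftarrow\overline{\II(\A)}\longrightarrow\overline{\JJ(A)}. \]

The left map is $(S,W)\mapsto W$.
Its fiber below a layer $W$ is the independence complex of $\{e\mid W\subseteq H_e\}$, which has rank $\rk(W)$.
So $h(X_W)\ge s$ by \eqref{eq:step}.

The right map is the inclusion.
Its fiber below $(S,z)$ is the independence complex of $S$.
By \eqref{eq:link} and Theorem~\ref{thm:vanishing}, we get $h(X_{(S,z)})\ge\rk(S)+\sigma_p(A/S)\ge s$.

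Therefore $\depth_KQ=\min\{h(C(A)),s\}$.
This is equal to $\sigma_p(A)$, by Theorem~\ref{thm:vanishing} if $\sigma_p(A)=s$, and by Theorem~\ref{thm:nonvanishing} if $\sigma_p(A)<s$.
The remaining claims follow from Lemma~\ref{lem:combinatorial} and the definition of $\sigma_p$.
\end{proof}

\begin{corollary}\label{cor:homotopy}
Let $\sigma=\min_p\sigma_p(A)$.
Then $\overline{\PP(\A)}$ and $\overline{\II(\A)}$ are $(\sigma-2)$-connected.
Each of $\PP(\A)$ and $\II(\A)$ is homotopy Cohen-Macaulay if and only if $\sigma=r$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:depth}, the reduced homology of both complexes vanishes in degrees at most $\sigma-2$ over every $\F_p$, and hence over $\Z$.
By the Hurewicz theorem, the first claim follows once we know that the fundamental groups are abelian for $r\ge3$.

The pairs $(S,z)$ with $S$ independent and $z\in\Z^S$ form the independence complex of the matroid obtained from $A$ by replacing each element with countably many parallel copies.
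For $r\ge3$ this complex is simply connected, and its quotient by $G$ is homeomorphic to $\overline{\II(\A)}$.
The fundamental group of the quotient of a simply connected complex by a simplicial action of $G$ is a quotient of $G$ \cite{Arm}.
So $\pi_1(\overline{\II(\A)})$ is abelian.
Each space $X_W$ in the previous proof is either a join of two non-empty complexes or an independence complex of rank $r$, so it is connected.
By Lemma~\ref{lem:fiber}, $\pi_1(\overline{\PP(\A)})$ is abelian as well.

If $\sigma=r$, then $\sigma_p(A/F)=r-\rk(F)$ for all $F$ and $p$, by \eqref{eq:plus}.
The first claim then applies to all the posets of Lemma~\ref{lem:upper}, and gives the homotopy Cohen-Macaulay property.
The converse follows from Theorem~\ref{thm:depth}.
\end{proof}

\section{Homology and plane curves}
\label{sec:curves}

In this section, we show that the arithmetic matroid does not determine the homology of the two posets.
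Pagaria \cite{Pag} found two representations of one arithmetic matroid with non-isomorphic posets of layers.
However, all $13$ representations of that matroid have posets of layers with the same homology, and isomorphic independence posets \cite[Section 8]{PP}.
This led Pagaria and Paolini to ask whether the representations of an arithmetic matroid always have isomorphic independence posets.

Let $K=\F_p$, and let $D$ be the space of linear forms on $\mathbb P^2_K$.
Let $u_1,\dots,u_n$ span $D$ and define distinct lines $\ell_1,\dots,\ell_n$.
Let $G$ be the kernel of the map $\Z^n\to D$ sending the $e$-th basis vector to $u_e$.
The $n$ coordinate functions on $G$ form a list in $\Lambda=\Hom(G,\Z)$, and we denote by $\A(u)$ the corresponding central toric arrangement.

All subsets of $E=\{1,\dots,n\}$ are independent, so $\PP(\A(u))\cong\II(\A(u))\cong\JJ(A)$.
Writing $D_X=D/\langle u_e\rangle_{e\in X}$, we have
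\[ \Omega(S)\cong D_{E\setminus S},\qquad m(S)=|\Omega(S)|=p^{\dim D_{E\setminus S}}. \]
Thus the arithmetic matroid of $\A(u)$ depends only on $p$ and on the matroid of the lines.

Let $\mu_x$ be the number of lines through a point $x$.
Let $I\subseteq\Sym D$ be the homogeneous ideal of the forms which vanish to order at least $\mu_x-2$ at every point $x$ with $\mu_x\ge3$.

\begin{theorem}\label{thm:curves}
With the above notation,
\[ \dim\widetilde H_{n-3}\big(\overline{\II(\A(u))};\F_p\big)=\sum_{a=1}^{p-1}\dim I_{n-3-a}. \]
\end{theorem}

\begin{proof}
Indexing by $X=E\setminus S$, we regard $C(A)$ as a cochain complex $\bigoplus_XK[D_X]$ graded by $|X|$.
We need to compute its second cohomology group.

For $|X|\ge2$ we have $\dim D_X\le1$, so the $p$-th power of the augmentation ideal $\mm$ of $K[D_X]$ is zero.
Hence $H^2$ does not change if we replace every term by $K[D_X]/\mm^p$.
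For a finite-dimensional $K$-vector space $U$, the truncated exponential $[u]\mapsto\sum_{i<p}u^i/i!$ defines a natural ring isomorphism
\[ K[U]/\mm^p\cong\Sym U/\Sym^{\ge p}U. \]
So our group is the direct sum of the groups $H^2(\bigoplus_X\Sym^aD_X)$ for $0\le a<p$.
For $a=0$ the complex is exact.

Let $a\ge1$.
The term of degree $1$ is $\bigoplus_eH^0(\ell_e,\OO(a))$.
For $|X|\ge2$, the space $\Sym^aD_X$ is the fiber of $\OO(a)$ at $x$ if the lines in $X$ meet at a point $x$, and it is zero otherwise.
In degrees at least $2$, we thus have a sum of cochain complexes of simplices, one for each intersection point.
Hence the space of $2$-cocycles is $H^0(\mathcal Q(a))$, where $\mathcal Q$ is the skyscraper sheaf with stalk $K^{\mu_x}/K$ at each intersection point $x$.

Let $\Gamma=\bigcup_e\ell_e$, and define a sheaf $\OO'$ on $\Gamma$ by the exact sequence
\[ 0\longrightarrow\OO'\longrightarrow\bigoplus_e\OO_{\ell_e}\longrightarrow\mathcal Q\longrightarrow0. \]
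Its sections are the tuples of functions on the lines whose values agree at the intersection points.
Since $H^1(\ell_e,\OO(a))=0$, the group that we want is $H^1(\OO'(a))$.
The dualizing sheaf of $\Gamma$ is $\OO_\Gamma(n-3)$.
By Serre duality, $H^1(\OO'(a))$ is dual to $H^0(\mathfrak c(n-3-a))$, where
\[ \mathfrak c=\mathcal Hom(\OO',\OO_\Gamma)=\{f\in\OO_\Gamma\mid f\OO'\subseteq\OO_\Gamma\}. \]

We compute $\mathfrak c$ at an intersection point $x$, in affine coordinates centered at $x$.
Let $R$ be the graded coordinate ring of the $\mu=\mu_x$ lines through $x$, and let $\widetilde R=K[t]^{\mu}$ be its normalization.
Then $\OO'$ corresponds to $K\oplus\widetilde R_{\ge1}$.
We have $R_i=\widetilde R_i$ for $i\ge\mu-1$, so $\mathfrak c$ contains $R_{\ge\mu-2}$.
Conversely, if $0\ne f\in R_i$ and $f\widetilde R_1\subseteq R$, then $R_{i+1}$ contains a non-zero element vanishing on $\mu-1$ of the lines.
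This forces $i\ge\mu-2$.
So $\mathfrak c$ is the $(\mu_x-2)$-th power of the maximal ideal at $x$.
Since $H^0(\OO_\Gamma(s))=\Sym^sD$ for $s<n$, we conclude that $H^0(\mathfrak c(n-3-a))=I_{n-3-a}$.
\end{proof}

\begin{corollary}\label{cor:question}
For every $q\ge2$, there is a torsion-free arithmetic matroid with $q$ representations whose arithmetic independence posets (with the minimum removed) have pairwise different homology.
The same holds for the posets of layers.
\end{corollary}

\begin{proof}
Let $k=2q-1$ and $n=3k$, and let $p\ge n$ be a large prime.
For $0\le j<q$, let $Z_j\subseteq\mathbb P^2(\F_p)$ consist of $k-j$ points on one line and $j$ points on another, none of them on both.
Choose three lines through each point of $Z_j$, so that no chosen line contains two points of $Z_j$ and there are no further triple points.
This is possible for large $p$.
The matroid of these $n$ lines does not depend on $j$, and $I$ is the ideal of $Z_j$.

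The number of conditions imposed by $Z_j$ on forms of degree $s\ge0$ is
\[ \min\{s+1,k-j\}+\min\{s,j\}. \]
Indeed, the lower bound follows by restricting to the first line and then using the multiples of its equation.
The upper bound is clear for $s\ge j$, and for $s<j$ it holds because $Z_j$ lies on a conic.
So the dimension in Theorem~\ref{thm:curves} is
\[ \sum_{s=0}^{n-4}\left(\binom{s+2}{2}-k\right)+\binom{k-j}{2}+\binom{j+1}{2}. \]
This is strictly decreasing in $j$ for $0\le j<q$.
\end{proof}

\section{Applications and examples}
\label{sec:applications}

We first derive a bound on the depth which requires only one Smith normal form.
Let $\A$ be a toric arrangement with list $A$.
Let $\Lambda_0\subseteq\Lambda$ be the sublattice generated by the primitive vectors $v_e/m(\{e\})$.

\begin{theorem}\label{thm:cyclic}
Let $K$ have characteristic $p$, and let $d=\dim(\Lambda/\Lambda_0)\otimes\F_p$.
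Then both $\PP(\A)$ and $\II(\A)$ have depth at least $r-\max\{d-1,0\}$ over $K$.
Equality holds if the primitive vectors define a connected matroid in $\Lambda/p\Lambda$.
If $\Lambda/\Lambda_0$ is cyclic, both posets are homotopy Cohen-Macaulay.
\end{theorem}

\begin{proof}
We bound $\sigma_p(A)$ by induction on $r$, and we can assume that $r\ge1$.
The number $d$ does not increase under contraction, so the case $\sigma_p(A)=\sigma_p^+(A)$ follows from \eqref{eq:plus}.
Otherwise, take $w$ as in Proposition~\ref{prop:optimal}.
Since $M^w$ has no loops, every element of $\Lambda\cap\Q v_e$ reduces to a multiple of $\bar v_e^w$.
So $\Lambda/\Lambda_0$ surjects onto $(\Lambda^w/p\Lambda^w)/V$.
Hence $\rk(M^w)\ge r-d$, and $\sigma_p(A)\ge r-d+1$.

For $w_e=\val m(\{e\})$ we have $\Lambda^w=\Lambda$, and $M^w$ is the matroid of the primitive vectors modulo $p$.
Its rank is $r-d$, which gives the second claim.
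The last claim follows from Corollary~\ref{cor:homotopy}.
\end{proof}

The order of $\Lambda/\Lambda_0$ divides $m(E)$, so we obtain the following.

\begin{corollary}
Both posets are Cohen-Macaulay in characteristic $p$ unless $p^2$ divides $m(E)$.
If the arithmetic matroid is surjective, i.e.\ if $m(E)=1$, they are homotopy Cohen-Macaulay.
In that case $\overline{\PP(\A)}$ and $\overline{\II(\A)}$ are homotopy equivalent to wedges of $(r-1)$-spheres.
\end{corollary}

In particular, this applies to the reduction of any toric arrangement, in the sense of \cite[Section 4]{PP}.

\begin{example}
The counterexample of \cite[Section 8]{PP} is given by the columns of
\[ \begin{pmatrix}1&1&1&-3\\0&5&0&-5\\0&0&5&-5\end{pmatrix}. \]
Here $\Lambda/\Lambda_0\cong(\Z/5\Z)^2$, and the four columns are parallel modulo $5$.
By Theorem~\ref{thm:cyclic}, the depth is $2$ in characteristic $5$, and it is $3$ in every other characteristic.
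\end{example}

The next example shows that, in Theorem~\ref{thm:depth}, it is not enough to reduce the primitive vectors of the contractions modulo $p$.

\begin{example}
Let $\Lambda$ have basis $a_1,a_2,a_3,x,y,z$, and consider the $18$ vectors
\[ a_i+p\,\theta+p^2\theta',\qquad i\in\{1,2,3\},\quad\theta\in\{0,x\},\quad\theta'\in\{0,y,z\}. \]
After contracting any one of them, the primitive vectors generate the quotient lattice.
So $\sigma_p^+(A)=6=r$.
The matroid $M^0$ is a direct sum of three parallel classes, and $\kappa(M^0)=6$ as well.
Now take $w=\one_E$.
The lattice $\Lambda^w$ has basis $a_1/p,a_2/p,a_3/p,x,y,z$, and the vectors $v_e^w$ reduce to $a_i/p+\theta$.
They form a connected matroid of rank $4$, so $\kappa(M^w)=5$.
Hence neither poset is Cohen-Macaulay in characteristic $p$.
\end{example}

\begin{example}
Here is an explicit instance of Corollary~\ref{cor:question}.
Over $\F_{11}$, consider the two families of nine lines
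\begin{align*}
  u&:\quad x=az,\quad y=bz,\quad x+y=cz, && a,b\in\{0,1,2\},\quad c\in\{5,6,7\};\\
  u'&:\quad x=ay,\quad y=bz,\quad x=cz, && a,b\in\{1,2,4\},\quad c\in\{7,9,10\}.
\end{align*}
We never have $c=a+b$ in the first family, or $c=ab$ in the second.
So each family has exactly three triple points, and each line contains one of them.
Therefore $\A(u)$ and $\A(u')$ have the same arithmetic matroid.
The triple points are collinear for $u$, but not for $u'$.
The dimensions of $I_0,\dots,I_5$ are $0,1,3,7,12,18$ and $0,0,3,7,12,18$, respectively.
By Theorem~\ref{thm:curves},
\[ \dim\widetilde H_6\big(\overline{\II(\A(u))};\F_{11}\big)=41,\qquad\dim\widetilde H_6\big(\overline{\II(\A(u'))};\F_{11}\big)=40. \]
\end{example}

Shellable posets are homotopy Cohen-Macaulay, so Corollary~\ref{cor:homotopy} gives a necessary condition for shellability.
We do not know if it is sufficient.

\begin{question}
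Suppose that $\sigma_p(A)=r$ for every prime $p$.
Are $\PP(\A)$ and $\II(\A)$ shellable?
\end{question}

\begin{thebibliography}{BWW05}

\bibitem[Arm65]{Arm}
M.~A. Armstrong, \emph{On the fundamental group of an orbit space}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 639--646.

\bibitem[Bj\"o92]{Bjo}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid Applications, Cambridge University Press, 1992, pp.~226--283.

\bibitem[BWW05]{BWW}
A.~Bj\"orner, M.~L. Wachs, and V.~Welker, \emph{Poset fiber theorems}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem[Bro82]{Bro}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[DM13]{DM}
M.~D'Adderio and L.~Moci, \emph{Arithmetic matroids, the Tutte polynomial and toric arrangements}, Adv. Math. \textbf{232} (2013), 335--367.

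\bibitem[DD18]{DD}
A.~D'Al\`i and E.~Delucchi, \emph{Stanley-Reisner rings for symmetric simplicial complexes, $G$-semimatroids and Abelian arrangements}, arXiv:1804.07366.

\bibitem[DGP17]{DGP}
E.~Delucchi, N.~Girard, and G.~Paolini, \emph{Shellability of posets of labeled partitions and arrangements defined by root systems}, arXiv:1706.06360.

\bibitem[DR18]{DR}
E.~Delucchi and S.~Riedel, \emph{Group actions on semimatroids}, Adv. in Appl. Math. \textbf{95} (2018), 199--270.

\bibitem[DW92]{DW}
A.~W.~M. Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[Duv97]{Duv}
A.~M. Duval, \emph{Free resolutions of simplicial posets}, J. Algebra \textbf{188} (1997), 363--399.

\bibitem[FM16]{FM}
A.~Fink and L.~Moci, \emph{Matroids over a ring}, J. Eur. Math. Soc. \textbf{18} (2016), 681--731.

\bibitem[Hug13]{Hug}
M.~Hughes, \emph{Quotients of spheres by linear actions of abelian groups}, Ph.D. thesis, Cornell University, 2013.

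\bibitem[HS12]{HS}
M.~J. Hughes and E.~Swartz, \emph{Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

\bibitem[Len17]{Len}
M.~Lenz, \emph{Stanley-Reisner rings for quasi-arithmetic matroids}, arXiv:1709.03834.

\bibitem[Mar18]{Mar}
I.~Martino, \emph{Face module for realizable $\Z$-matroids}, Contrib. Discrete Math. \textbf{13} (2018), no.~2, 74--87.

\bibitem[Oxl11]{Oxl}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Pag19]{Pag}
R.~Pagaria, \emph{Two examples of toric arrangements}, J. Combin. Theory Ser. A \textbf{167} (2019), 389--402.

\bibitem[PP19]{PP}
R.~Pagaria and G.~Paolini, \emph{Representations of torsion-free arithmetic matroids}, arXiv:1908.04137.

\bibitem[Pao18]{Pao}
G.~Paolini, \emph{Shellability of generalized Dowling posets}, arXiv:1811.08403.

\bibitem[Swa02]{Swa}
E.~Swartz, \emph{Matroids and quotients of spheres}, Math. Z. \textbf{241} (2002), 247--269.

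\end{thebibliography}

\end{document}
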